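\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\oS{{\overline{S}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{An elementary proof of the combinatorial addition theorem
for free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that the intersection lattice decides whether a free
arrangement stays free when a hyperplane is added. His proof uses Chern
classes, and a later proof by Abe and Denham uses a free resolution of
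the module of logarithmic forms. We give a one-page proof, over any
field, which needs neither. It applies Krull's height theorem to an
ideal defined by Terao's polynomial $B$. As an application, we show
that a single divisibility of characteristic polynomials already
decides the question, as Abe conjectured.
\end{abstract}

\section{Introduction}

Let $\K$ be any field, $V=\K^\ell$, and let $S=\K[x_1,\ldots,x_\ell]$ be
the graded coordinate ring of $V$. Let $\A$ be an \textbf{arrangement},
i.e., a finite set of hyperplanes $H=\ker\alpha_H$ with
$\alpha_H\in V^*$. Its \textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H
\text{ for every } H\in\A\},
$$
graded so that $\deg\partial_{x_i}=0$. It contains the \textbf{Euler
derivation} $\theta_E=\sum_i x_i\partial_{x_i}$. When $D(\A)$ is a free
$S$-module, $\A$ is called \textbf{free}, and the degrees of a
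homogeneous basis form the multiset $\exp(\A)$ of \textbf{exponents}.

For $H\in\A$, put $\A':=\A\setminus\{H\}$, and let
$\A^H:=\{L\cap H\mid L\in\A'\}$ be the \textbf{restriction}, an
arrangement in $H$. The basic result on this triple is due to Terao.

\begin{theorem}[\cite{T1}; Theorems 4.46 and 4.51 in \cite{OT}]
\label{terao}
Consider the following statements.
\begin{itemize}
\item[(1)] $\A$ is free with exponents $(e_1,\ldots,e_{\ell-1},e+1)$.
\item[(2)] $\A'$ is free with exponents $(e_1,\ldots,e_{\ell-1},e)$.
\item[(3)] $\A^H$ is free with exponents $(e_1,\ldots,e_{\ell-1})$.
\end{itemize}
Each of them follows from the other two. Moreover, if $\A$ and $\A'$ are
free, then (1), (2) and (3) hold for suitable $e_1,\ldots,e_{\ell-1},e$.
\end{theorem}

Abe showed that the algebraic hypothesis (3) in the addition part
$(2)+(3)\Rightarrow(1)$ can be traded for a combinatorial one. To state
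this, let $L(\A)$ be the \textbf{intersection lattice}, consisting of
all intersections of members of $\A$, including the empty intersection
$V$. Let $\chi(\A;t)$ be the characteristic polynomial (see \S2). For
$X\in L(\A^H)$, the \textbf{localization} of the triple at $X$ is
$$
\A_X:=\{L\in\A\mid X\subset L\},\qquad
\A'_X:=\A_X\setminus\{H\},\qquad
\A_X^H:=(\A_X)^H .
$$
Note that $\A^H_X=\{Y\in\A^H\mid X\subset Y\}$.

\begin{define}[\cite{A6}]
$\A$ is called \textbf{divisional along $H$} when $\chi(\A_X^H;t)$
divides $\chi(\A_X;t)$ for every $X\in L(\A^H)$.
\end{define}

The purpose of this article is a short proof of the following theorem.

\begin{theorem}[Abe, Theorem 1.4 in \cite{A6}]
\label{main}
Let $H\in\A$, and suppose that $\A'$ is free. Then the freeness of $\A$
is equivalent to $\A$ being divisional along $H$. In particular, it is
determined by the lattice $L(\A)$ with its atom $H$.
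\end{theorem}

This is the main step of \cite{A6}. The combinatorial addition-deletion
theorem is obtained there by combining it with Theorem \ref{terao} and
the earlier division and deletion theorems \cite{A2}, \cite{A4}.

We know of two earlier proofs. Both reduce by induction to the case
where all proper localizations of $\A$ are free, and both quote
\cite{A} for rank at most three. The proof in \cite{A6} then splits the
vector bundle attached to $D(\A)$ and computes its Chern polynomial by
the formula of Musta\c{t}\u{a} and Schenck \cite{MS}. The shorter proof
of Abe and Denham (\S3 in \cite{AD}) starts from a minimal free
resolution of the module of logarithmic $1$-forms of $\A$. That
resolution rests on a surjection theorem for logarithmic modules of
higher order, which is proved by sheaf cohomology. They finish by
counting the nonzero coefficients of the unique relation, as in Abe's
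``locally free trick'' (\S3 in \cite{A5}).

We keep the induction and the idea of counting equations. The new point
is that the count can be made directly on the polynomials
$\theta(\alpha_H)$, where $\theta$ runs through a basis for $D(\A')$.
Modulo $\alpha_H$ they are multiples of Terao's polynomial $B$, and we
show by Krull's height theorem that the quotients generate the unit
ideal. This assertion, rather than freeness, is what we carry through
the induction. As a result, no description of the logarithmic modules
of a non-free arrangement is required. Sheaves, Chern classes,
logarithmic forms and resolutions do not appear, and rank three needs no
separate treatment.

The count also yields an inequality for exponents. From it we deduce the
following stronger statement, which is Conjecture 3.5 (1) in \cite{A6}.

\begin{theorem}
\label{global}
Let $H\in\A$. If $\A'$ is free and $\chi(\A^H;t)$ divides $\chi(\A;t)$,
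then $\A$ is free.
\end{theorem}

Theorem 3.4 in \cite{A6} is the case where all proper localizations are
free, and we are not aware of an earlier proof in general. Hoge and
R\"ohrle \cite{HR} disproved part (2) of the same conjecture, in which
$\A'$ is not assumed to be free.

The article is arranged as follows. The classical facts we need are
stated in \S2. Theorem \ref{main} is proved in \S3. Theorem
\ref{global} is proved in \S4, which is not used in \S3.

\section{Preliminaries}

We refer to \cite{OT} for background. The \textbf{M\"obius function}
$\mu$ on $L(\A)$ is determined by $\mu(V)=1$ and
$\sum_{Z\supset X}\mu(Z)=0$ for $X\neq V$. The \textbf{characteristic
polynomial} is
$$
\chi(\A;t):=\sum_{X\in L(\A)}\mu(X)t^{\dim X}
=t^\ell-|\A|t^{\ell-1}+\cdots.
$$
The \textbf{center} of $\A$ is $T:=\bigcap_{L\in\A}L$. If
$\A\neq\emptyset$, these definitions show that $t^{\dim T}(t-1)$ divides
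$\chi(\A;t)$.

From now on fix $H\in\A$, and put
$$
\alpha:=\alpha_H,\qquad \oS:=S/\alpha S,\qquad d:=|\A'|-|\A^H|.
$$
The class of $f\in S$ in $\oS$ is written $\overline f$.

\begin{theorem}[Corollary 2.57 in \cite{OT}]
$\chi(\A;t)=\chi(\A';t)-\chi(\A^H;t)$.
\end{theorem}

So $\chi(\A^H;t)$ divides $\chi(\A;t)$ exactly when it divides
$\chi(\A';t)$. The two leading coefficients determine the quotient, and
therefore
\begin{equation}
\label{div}
\chi(\A^H;t)\mid\chi(\A;t)
\iff \chi(\A';t)=(t-d)\,\chi(\A^H;t).
\end{equation}

\begin{theorem}[Theorem 4.37 in \cite{OT}]
\label{loc}
The localization $\A_X$ of a free arrangement $\A$ at any $X\in L(\A)$
is free.
\end{theorem}

In particular, if $\A'$ is free, then so is $\A'_X$ for every
$X\in L(\A^H)$, because $\A'_X$ is the localization of $\A'$ at
$\bigcap_{L\in\A'_X}L\in L(\A')$.

\begin{theorem}[Terao's factorization, \cite{T2}; Theorem 4.137 in
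\cite{OT}]
\label{fact}
A free arrangement with exponents $(d_1,\ldots,d_\ell)$ has
characteristic polynomial $\prod_{i=1}^\ell(t-d_i)$.
\end{theorem}

\begin{theorem}[Krull's height theorem, Theorem 13.5 in \cite{Ma}]
\label{krull}
In a Noetherian ring, a proper ideal generated by $n$ elements is
contained in a prime ideal of height at most $n$.
\end{theorem}

For $Y\in\A^H$, let $\beta_Y\in\oS$ be a linear form defining $Y$ in
$H$, and let $m(Y)$ be the number of $L\in\A'$ with $L\cap H=Y$.
\textbf{Terao's polynomial} is
$$
B:=\prod_{Y\in\A^H}\beta_Y^{m(Y)-1}\in\oS,\qquad \deg B=d.
$$
We include a proof of its basic property.

\begin{prop}[\cite{T1}; Proposition 4.41 in \cite{OT}]
\label{B}
$B$ divides $\overline{\theta(\alpha)}$ for every $\theta\in D(\A')$.
\end{prop}

\begin{proof}
Let $Y\in\A^H$, and lift $\beta_Y$ to a linear form $y\in S$. Each of
the $m(Y)$ members of $\A'$ containing $Y$ is defined by a form
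$\lambda=y-c\alpha$ with $c\in\K$, and
$$
\alpha\theta(y)-y\theta(\alpha)
=\alpha\theta(\lambda)-\lambda\theta(\alpha)\in S\lambda .
$$
So the product of these forms divides the left-hand side. Modulo
$\alpha$, this says that $\beta_Y^{m(Y)}$ divides
$\beta_Y\overline{\theta(\alpha)}$. The claim follows since the
$\beta_Y$ are pairwise coprime.
\end{proof}

\begin{define}
Let
$$
\varphi:D(\A')\longrightarrow\oS,\qquad
\varphi(\theta):=\overline{\theta(\alpha)}/B .
$$
This map is $S$-linear, lowers degrees by $d$, and has kernel $D(\A)$.
Its image is an ideal of $\oS$, denoted by $I(\A)$. For $X\in L(\A^H)$,
the ideal $I(\A_X)\subset\oS$ is defined in the same way from the pair
$(\A_X,H)$.
\end{define}

Up to the factor $B$, the map $\varphi$ is the last map in the
$B$-sequence of \cite{A7}. A related ideal of $\oS$, the residue ideal,
is studied by Abe and Murai in \cite{AM}.

\section{Proof of the main result}

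We begin with two simple lemmas. The first is the classical change of
basis behind Terao's addition theorem, which is also used in \cite{A6}.

\begin{lemma}
\label{unit}
If $\A'$ is free and $I(\A)=\oS$, then $\A$ is free.
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis for $D(\A')$.
The homogeneous elements $\varphi(\theta_i)$ generate $\oS$, so one of
them is a nonzero constant, say $\varphi(\theta_1)=1$. After subtracting
multiples of $\theta_1$, we have $\varphi(\theta_i)=0$ for $i\ge2$. Then
$\varphi(\sum_i g_i\theta_i)=\overline{g_1}$, so
$\alpha\theta_1,\theta_2,\ldots,\theta_\ell$ is a basis for
$\ker\varphi=D(\A)$.
\end{proof}

\begin{lemma}
\label{local}
If $X\in L(\A^H)$ and $I(\A_X)=\oS$, then
$\prod_{Y\in\A^H\setminus\A^H_X}\beta_Y\in I(\A)$.
\end{lemma}

\begin{proof}
For $Y\in\A_X^H$, the number $m(Y)$ is the same for $\A_X$ as for $\A$.
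So there is $\theta\in D(\A'_X)$ with
$\overline{\theta(\alpha)}=\prod_{Y\in\A^H_X}\beta_Y^{m(Y)-1}$. Put
$q:=\prod_{L\in\A'\setminus\A'_X}\alpha_L$. Then $q\theta\in D(\A')$,
and $\overline q=c\prod_{Y\in\A^H\setminus\A^H_X}\beta_Y^{m(Y)}$ with
$c\in\K^\times$. Hence
$\varphi(q\theta)=c\prod_{Y\in\A^H\setminus\A^H_X}\beta_Y$.
\end{proof}

The key step is the following.

\begin{theorem}
\label{key}
Let $\A'$ be free, let $T$ be the center of $\A$, and put
$r:=\codim_VT$. Suppose that $I(\A)\neq\oS$, but $I(\A_X)=\oS$ for all
$X\in L(\A^H)\setminus\{T\}$. Then $\A'\neq\emptyset$, and
\begin{equation}
\label{big}
\chi(\A';t)=t^{\ell-r}(t-1)\prod_{i=2}^r(t-d_i)
\quad\text{with}\quad d_2,\ldots,d_r>d .
\end{equation}
In particular, $\chi(\A^H;t)$ does not divide $\chi(\A;t)$.
\end{theorem}

\begin{proof}
If $\A'$ were empty, then $D(\A')=\Der S$ and $B=1$ would give
$I(\A)=\oS$. So there is some $L\in\A'$, and $r\ge2$.

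First we show that $r-1$ elements generate $I(\A)$. Choose coordinates
with $T=\{x_1=\cdots=x_r=0\}$. Then
$\theta_E,\partial_{x_{r+1}},\ldots,\partial_{x_\ell}$ lie in
$D(\A)=\ker\varphi$. Every element of degree zero in $D(\A')$ kills
$\alpha_L$, so $\theta_E$ is not an $S$-linear combination of such
elements. Thus these $\ell-r+1$ derivations are $\K$-linearly
independent modulo $(x_1,\ldots,x_\ell)D(\A')$. By the graded Nakayama
lemma they extend to a homogeneous basis
$$
\theta_E,\ \theta_2,\ldots,\theta_r,\
\partial_{x_{r+1}},\ldots,\partial_{x_\ell}
$$
for $D(\A')$. So $I(\A)=(\varphi(\theta_2),\ldots,\varphi(\theta_r))$.

Next we show that fewer elements do not suffice. Let $\p\supset I(\A)$
be a prime ideal of $\oS$, and let $X\in L(\A^H)$ be the intersection of
those $Y\in\A^H$ with $\beta_Y\in\p$ (so $X=H$ if there are none). No
factor of the product in Lemma \ref{local} lies in $\p$. Hence
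$I(\A_X)\neq\oS$, which forces $X=T$. So $\p$ contains $\codim_HT=r-1$
independent linear forms, and has height at least $r-1$. By Theorem
\ref{krull}, $I(\A)$ cannot be generated by $r-2$ elements.

Consequently each of $\varphi(\theta_2),\ldots,\varphi(\theta_r)$ is
nonzero. None is a unit, since $I(\A)\neq\oS$. Putting
$d_i:=\deg\theta_i$, we get $d_i-d=\deg\varphi(\theta_i)>0$, and
\eqref{big} follows from Theorem \ref{fact}.

Finally, $\A^H$ is nonempty with center $T$, so $t^{\ell-r}(t-1)$
divides $\chi(\A^H;t)$. If $\chi(\A^H;t)$ divided $\chi(\A;t)$, then
$t-d$ would divide $\prod_{i=2}^r(t-d_i)$ by \eqref{div}. This is
impossible since all $d_i>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{loc}, $\A'_X$ is free for every $X\in L(\A^H)$. If $\A$
is free, then so is every $\A_X$, and Theorems \ref{terao} and
\ref{fact} give $\chi(\A^H_X;t)\mid\chi(\A_X;t)$.

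If $\A=\A_T$ is not free, then $I(\A_T)\neq\oS$ by Lemma \ref{unit}.
Choose $X\in L(\A^H)$ of the largest dimension with $I(\A_X)\neq\oS$.
The center of $\A_X$ is $X$. Every other $Z\in L(\A_X^H)$ strictly
contains $X$, and $(\A_X)_Z=\A_Z$. So Theorem \ref{key} applies to
$\A_X$, and $\chi(\A^H_X;t)\nmid\chi(\A_X;t)$.

For the last assertion, note that up to the common factor $t^{\dim X}$,
the polynomials $\chi(\A_X;t)$ and $\chi(\A^H_X;t)$ are determined by
the intervals $[V,X]$ and $[H,X]$ of $L(\A)$.
\end{proof}

\begin{rem}
By \eqref{big}, the same proof shows that $\A$ is free as soon as $\A'$
is free and $|\A'_X|-|\A^H_X|$ is a root of
$\chi(\A'_X;t)/(t^{\dim X}(t-1))$ for all
$X\in L(\A^H)\setminus\{H\}$. This is the formulation by roots used in
\cite{AD}, with each $\A_X$ regarded as an arrangement in $V/X$.
\end{rem}

\section{Application to global divisibility}

In this section we prove Theorem \ref{global}. The inequalities in
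\eqref{big} will show that the first local failures of divisibility all
have the same sign, so that they cannot cancel.

Let $\pi(\A;t):=(-t)^\ell\chi(\A;-1/t)=\sum_X\mu(X)(-t)^{\codim X}$ be
the \textbf{Poincar\'e polynomial}. For $X\in L(\A^H)$, put
$d(X):=|\A'_X|-|\A^H_X|$ and
$$
E(X;t)=\sum_{j\ge0}E_j(X)t^j
:=\frac{\pi(\A'_X;t)}{1+d(X)t}-\pi(\A^H_X;t)\in\Z[[t]].
$$
By \eqref{div}, $E(X;t)=0$ if and only if
$\chi(\A^H_X;t)\mid\chi(\A_X;t)$.

For $Z\in L(\A^H)$, let $e_Z:L(\A^H)\to\Z$ take the value $1$ at $X$ if
$X\subset Z$, and $0$ otherwise. Let $F_j$ be the $\Z$-span of the $e_Z$
with $\codim_HZ\le j$. These functions multiply by the rule
$e_Ze_W=e_{Z\cap W}$ of Solomon's M\"obius algebra \cite{So}. Hence
$F_iF_j\subset F_{i+j}$.

\begin{lemma}
\label{sum}
Suppose that $E_j(Z)=0$ whenever $\codim_HZ<j$. Then, for every
$X\in L(\A^H)$,
$$
E_j(X)=\sum_{Z\in L(\A^H_X),\ \codim_HZ=j}E_j(Z).
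$$
\end{lemma}

\begin{proof}
As functions of $X$, the coefficients of $(-t)^i$ in $\pi(\A'_X;t)$ and
$\pi(\A^H_X;t)$ are
$$
\sum_{W\in L(\A'),\ \codim_VW=i}\mu'(W)\,e_{W\cap H}
\qquad\text{and}\qquad
\sum_{Z\in L(\A^H),\ \codim_HZ=i}\mu''(Z)\,e_Z,
$$
where $\mu'$ and $\mu''$ are the M\"obius functions of $\A'$ and $\A^H$.
Both lie in $F_i$. Taking $i=1$ shows that $X\mapsto d(X)$ lies in
$F_1$. Expanding $1/(1+d(X)t)$, we obtain $E_j\in F_j$.

Write $E_j=\sum_{\codim_HZ\le j}c_Ze_Z$, so that
$E_j(X)=\sum_{Z\supset X}c_Z$. By induction on the codimension, the
hypothesis gives $c_Z=0$ for $\codim_HZ<j$. Then $c_Z=E_j(Z)$ for
$\codim_HZ=j$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that $\A'$ is free and $\A$ is not. Then $I(\A)\neq\oS$ by Lemma
\ref{unit}. Let $k$ be the least value of $\codim_HX$ among the
$X\in L(\A^H)$ with $I(\A_X)\neq\oS$.

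If $I(\A_X)=\oS$, then $\A'_X$ and $\A_X$ are free by Theorem \ref{loc}
and Lemma \ref{unit}, so $E(X;t)=0$ by Theorem \ref{main}. This applies
to all $X$ with $\codim_HX<k$. By Lemma \ref{sum}, the functions
$E_0,\ldots,E_{k-1}$ therefore vanish identically.

Now let $\codim_HX=k$ and $I(\A_X)\neq\oS$. Theorem \ref{key} applies to
$\A_X$ with $r=k+1$, and gives
$$
\frac{E(X;t)}{1+t}
=\frac{\prod_{i=2}^{k+1}(1+d_it)}{1+d(X)t}-\frac{\pi(\A^H_X;t)}{1+t}
\qquad\text{with all } d_i>d(X).
$$
Since $t^k$ divides $E(X;t)$, the coefficient of $t^k$ on the left is
$E_k(X)$. The last term on the right is a polynomial of degree less than
$k$, because $\A^H_X$ is nonempty and its center $X$ has codimension
$k$. With $\sigma_n$ denoting the $n$-th elementary symmetric
polynomial, we get
$$
E_k(X)=\sum_{n=0}^k\sigma_n(d_2,\ldots,d_{k+1})(-d(X))^{k-n}
=\prod_{i=2}^{k+1}(d_i-d(X))>0 .
$$

Thus $E_k$ vanishes in codimension less than $k$, is nonnegative in
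codimension $k$, and is positive for at least one $X$ of codimension
$k$. By Lemma \ref{sum}, $E_k(T)>0$ for the center $T$ of $\A$. Hence
$\chi(\A^H;t)$ does not divide $\chi(\A;t)$.
\end{proof}

\end{document}
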